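\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Mz}{\mathcal{M}_0}
\newcommand{\Pcm}{\varPi_{\mathrm{cm}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\gph}{\operatorname{gph}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\bnd}{\operatorname{bnd}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\id}{\mathrm{Id}}
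\newcommand{\inpr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\bmu}{\bar\mu}
\newcommand{\bnu}{\bar\nu}
\newcommand{\bpi}{\bar\pi}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.} ---}

\title{Tail limits of optimal transport plans\\ without smoothness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tail behaviour of cyclically monotone couplings between two arbitrary regularly varying probability measures on $\Rd$. Earlier convergence results require a limit measure to vanish on sets of Hausdorff dimension $d-1$. With no such condition, the convex potential still has a tail limit: a power of the gauge of a convex set that solves an explicit minimization problem. The rescaled couplings need not converge. In fact, for a suitable pair of absolutely continuous distributions, every cyclically monotone zero-coupling of the limit measures is a limit point. We give necessary and sufficient conditions for convergence, for the limit to be induced by a map, and for that map to push one limit measure onto the other. The results rest on a common-potential theorem for infinite measures, which holds for every continuous cost and also yields tail limits for the costs $|x-y|^r$, $r>1$.
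\end{abstract}

\section{Introduction}

Optimal transport supplies multivariate versions of quantile matching and of the quantile function \cite{CGHH}. In risk applications, the observations that matter most lie where data are scarce and the transport map has to be extrapolated. This calls for a description of optimal transport far from the origin.

Let $\mu$ and $\nu$ be regularly varying probability measures on $\Rd$ with limit measures $\bmu$ and $\bnu$. Let $\pi$ be a coupling with cyclically monotone support, which is the moment-free notion of an optimal plan for the quadratic cost \cite{McCann}. De Valk and Segers \cite[Theorem~5.1]{dVS} studied the tail limit of $\pi$, and of its convex potential, when $\bmu$ vanishes on sets of Hausdorff dimension at most $d-1$. The work closest to ours is that of Reber, Sabourin, Segers and de Valk \cite{RSSV}. They correct \cite{dVS} by observing that the limit may draw mass from the origin, so that it is only a \emph{zero-coupling}, a notion going back to \cite{FG,GMS}. They prove that cyclically monotone zero-couplings exist, and that they are unique under the Hausdorff condition when a measure has infinite mass. Under that condition and one on the supports, they identify the tail limit with a transport map from $\bmu$ to $\bnu$.

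The Hausdorff condition excludes standard models when $d\ge2$. For independent heavy-tailed margins, $\bmu$ lives on the coordinate axes, and for max-linear models it lives on finitely many rays. If both limit measures are of this kind, the results above give convergence only along subsequences. One would like a tail theorem with no hypothesis beyond regular variation. We show that such a theorem is true for the potential and false for the coupling, and we determine exactly when it holds for the coupling.

Section~\ref{sec:common} contains the basic tool. All cyclically monotone zero-couplings of two given measures have the same potentials, even if they are not unique. The proof compares non-integrable potentials through their level sets, in the spirit of the truncation arguments for probability measures in \cite{ST,BS}. What makes this possible for infinite measures is that the relevant level sets have finite mass.

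In Section~\ref{sec:homog}, we describe all cyclically monotone zero-couplings of two homogeneous measures by means of a convex set $K$ and its polar. The problem reduces to one for finite angular measures. It is related to the transport formulation of Aleksandrov's curvature problem \cite{Oliker,Bertrand} and to entropy-transport problems \cite{LMS}, although no results from those theories are needed. We find the exact condition on $\bmu$ for the limit to be a map for every $\bnu$. It is the condition that Gigli \cite{Gigli} showed to be sharp for probability measures with finite second moments.

The main results are in Section~\ref{sec:RV}. Theorem~\ref{thm:RV} gives, with no extra hypothesis, the tail limit of the potential and of $\inpr{X,Y}$ for $(X,Y)\sim\pi$. Theorem~\ref{thm:all} shows that every conceivable limit point of the coupling does occur. Corollary~\ref{cor:exact} gives the resulting necessary and sufficient conditions. Section~\ref{sec:cost} treats other cost functions, which were left for future research in \cite{RSSV}.

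Two matters remain open. For $d\ge3$, our criterion for mere convergence involves both limit measures; only for $d\le2$ do we list explicitly the $\bmu$ that work for every $\bnu$. For non-quadratic costs, we prove only a sufficient condition.

\section{Preliminaries}

The closed unit ball and the unit sphere are $\ball$ and $\sph$. We write $\intr$, $\bnd$, $\spt$ and $\gph$ for interior, boundary, support and graph. The push-forward of $\mu$ by $T$ is $T_\#\mu$, and its restriction to $A$ is $\mu|_A$.

\subsection{Convex functions and gauges}

Convex functions take values in $\R\cup\{+\infty\}$ and are not identically infinite. For a closed (lower semicontinuous) convex $\psi$ with conjugate $\psi^*$, we have $y\in\partial\psi(x)$ if and only if $\psi(x)+\psi^*(y)=\inpr{x,y}$. The function is differentiable at $x$ if and only if $\partial\psi(x)$ is a singleton \cite[Theorem~25.1]{Rock}. We use Attouch's theorem in the following form; see \cite[Theorems~5.36, 7.17 and~12.35]{RW} and \cite[Lemma~B.1]{dVS}.

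\begin{proposition}\label{prop:attouch}
Let $\psi_n$ be closed convex functions. Suppose there are $(x_n,y_n)\in\gph\partial\psi_n$ with $(x_n,y_n)\to0$ and $\psi_n(x_n)\to0$. Then there is a closed convex $\phi$ with $\phi(0)=0$ such that, along a subsequence:
\begin{enumerate}[(i)]
\item $\gph\partial\psi_n\to\gph\partial\phi$ in the sense of Painlev\'e--Kuratowski;
\item $\psi_n(x_n')\to\phi(x')$ whenever $(x_n',y_n')\in\gph\partial\psi_n$ converges to $(x',y')$;
\item $\psi_n\to\phi$ uniformly on compact subsets of $\intr\dom\phi$.
\end{enumerate}
\end{proposition}

A closed convex set $K\ni0$ has gauge $k(x)=\inf\{a>0:x\in aK\}\in[0,\infty]$. Its polar $K^\circ=\{y:\inpr{x,y}\le1\text{ for all }x\in K\}$ has gauge $k^\circ$, and $\inpr{x,y}\le k(x)k^\circ(y)$ when both factors are finite. Let $p,q>1$ with $1/p+1/q=1$. The closed convex functions that are positively homogeneous of degree $p$ are the functions $k^p/p$, and the conjugate of $k^p/p$ is $(k^\circ)^q/q$ \cite[Corollary~15.3.1]{Rock}. By the equality case of Young's inequality,
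\begin{equation}\label{eq:GK}
G_K:=\gph\partial(k^p/p)=\{(x,y):\inpr{x,y}=k(x)^p=k^\circ(y)^q\}.
\end{equation}

Let $\Sing f$ be the set where $f$ is not differentiable. Consider the condition
\begin{equation}\tag{CC}\label{CC}
\mu(\Sing f)=0\quad\text{for every convex }f:\Rd\to\R.
\end{equation}
By Zaj\'\i\v{c}ek's theorem \cite{Zajicek}, it says that $\mu$ vanishes on c--c hypersurfaces, that is, on graphs of differences of convex functions of $d-1$ variables. It is implied by the Hausdorff condition.

\subsection{Zero-couplings and their potentials}

Let $\Mz(\R^m)$ be the space of Borel measures on $\R^m\setminus\{0\}$ that are finite outside each neighbourhood of the origin. Supports are taken in $\R^m$. A finite measure on $\R^m$ is viewed as an element of $\Mz(\R^m)$ by discarding its mass at $0$. Convergence means convergence of the integrals of all bounded continuous functions that vanish near $0$; uniformly continuous ones suffice. The topology is metrizable and the Portmanteau theorem holds \cite{HL,LRR}.

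For $\mu,\nu\in\Mz(\Rd)$, the set $\varPi_0(\mu,\nu)$ of \emph{zero-couplings} consists of the $\pi\in\Mz(\R^{2d})$ with $\pi(A\times\Rd)=\mu(A)$ and $\pi(\Rd\times A)=\nu(A)$ for all Borel sets $A\not\ni0$. A zero-coupling is determined by $\nu$ and its restriction to $\{x\ne0\}$. We say that it is \emph{induced by a map} if that restriction is $(\id\times T)_\#\mu$ for a Borel map $T$.

A \emph{surplus} is a continuous $s:\Rd\times\Rd\to\R$ with $s(x,0)=s(0,y)=0$. A continuous cost $c$ has the surplus
\[
s_c(x,y)=c(x,0)+c(0,y)-c(x,y)-c(0,0),
\]
which is $\inpr{x,y}$ for $c=|x-y|^2/2$. A set is \emph{$s$-cyclically monotone} if $\sum_{i=1}^n s(x_i,y_i)\ge\sum_{i=1}^n s(x_i,y_{i+1})$ for any finitely many of its points, with $y_{n+1}=y_1$. For $s=s_c$, this is the usual $c$-cyclical monotonicity.

Let $\varPi_s(\mu,\nu)$ be the set of $\pi\in\varPi_0(\mu,\nu)$ for which $\spt\pi\cup\{0\}$ is $s$-cyclically monotone. If $\mu$ or $\nu$ has infinite mass, the origin is already in $\spt\pi$. By the Rockafellar--R\"uschendorf theorem \cite{Rusch}, each $\pi\in\varPi_s(\mu,\nu)$ has a \emph{pair of potentials}: lower semicontinuous $\psi,\chi:\Rd\to\R\cup\{+\infty\}$ with
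\begin{equation}\label{eq:pair}
\psi(0)=\chi(0)=0,\qquad \psi(x)+\chi(y)\ge s(x,y)\ \text{ everywhere, with equality on }\spt\pi.
\end{equation}
The set where equality holds, the \emph{contact set}, is closed and $s$-cyclically monotone.

For $s=\inpr{\cdot,\cdot}$ we write $\Pcm(\mu,\nu)$. In that case a \emph{potential} is a closed convex $\psi$ such that $(\psi,\psi^*)$ satisfies \eqref{eq:pair}. One always exists, by Rockafellar's theorem.

\section{Common potentials for infinite measures}\label{sec:common}

The following result involves no condition on the moments, the masses or the smoothness of the measures.

\begin{theorem}[Common potential]\label{thm:common}
Let $\mu,\nu\in\Mz(\Rd)$ and let $s$ be a surplus. A pair of potentials of one element of $\varPi_s(\mu,\nu)$ is a pair of potentials of every element. Hence $\varPi_s(\mu,\nu)$ consists of the zero-couplings concentrated on the contact set of that pair, and it is convex and compact.
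\end{theorem}

We may therefore speak of the potentials of $(\mu,\nu)$. The existence part of the next statement is due to \cite{RSSV}. The uniqueness part weakens the hypothesis of \cite[Theorem~3.1]{dVS} and of its counterpart in \cite{RSSV}.

\begin{corollary}[Uniqueness]\label{cor:unique}
The set $\Pcm(\mu,\nu)$ is not empty. If $\mu$ satisfies \eqref{CC}, it has a single element. That element is induced by $\nabla\psi$, for any potential $\psi$.
\end{corollary}

\subsection*{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Let $\pi,\pi'\in\varPi_s(\mu,\nu)$ have pairs of potentials $(\psi,\chi)$ and $(\psi',\chi')$.

\step{1} Taking $y=0$ or $x=0$ in \eqref{eq:pair} gives $\psi,\chi\ge0$. Hence $\psi(x)\le s(x,y)$ on $\spt\pi$. As $\psi(0)=0$, it follows that $\psi$ is finite $\mu$-a.e.\ and that, for $a>0$,
\[
\mu(\psi>a)=\pi(\psi(x)>a)\le\pi(s>a)<\infty,
\]
because $\{s>a\}$ is bounded away from the origin. The same holds for $\psi'$, and for $\chi$ and $\chi'$ with respect to $\nu$.

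Put $f=\psi-\psi'$ and $g=\chi'-\chi$. Then $f(0)=g(0)=0$, and $f(x)$ and $g(y)$ are defined and finite almost everywhere for both $\pi$ and $\pi'$. Moreover, $\mu(|f|>a)$ and $\nu(|g|>a)$ are finite for all $a>0$.

\step{2} By \eqref{eq:pair}, we have $f(x)\le g(y)$ $\pi$-a.e.\ and $f(x)\ge g(y)$ $\pi'$-a.e. Thus, for $a>0$,
\[
\mu(f>a)=\pi(f(x)>a)\le\pi(g(y)>a)=\nu(g>a)=\pi'(g(y)>a)\le\pi'(f(x)>a)=\mu(f>a).
\]
All terms are finite, hence equal, and so $\pi'(f(x)>a\ge g(y))=0$. The same argument for the sets $\{g<-a\}$ and $\{f<-a\}$ gives $\pi'(f(x)\ge-a>g(y))=0$. Letting $a$ run through the positive rationals, we find $f(x)=g(y)$ $\pi'$-a.e.

This means that $\psi(x)+\chi(y)=\psi'(x)+\chi'(y)=s(x,y)$ $\pi'$-a.e. The contact set of $(\psi,\chi)$ is closed, so it contains $\spt\pi'$. Conversely, any zero-coupling concentrated on that set belongs to $\varPi_s(\mu,\nu)$. Convexity follows, and compactness comes from Lemma~\ref{lem:compact}.
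\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Let $\mu_n$ and $\nu_n$ be the restrictions of $\mu$ and $\nu$ to $\{|x|>1/n\}$. The finite measures $\mu_n+(\nu_n(\Rd)+1)\delta_0$ and $\nu_n+(\mu_n(\Rd)+1)\delta_0$ have a coupling with cyclically monotone support \cite[Theorem~6]{McCann}. It has mass at least $1$ at the origin, so it defines an element of $\Pcm(\mu_n,\nu_n)$. Lemma~\ref{lem:compact} yields an element of $\Pcm(\mu,\nu)$.

Let $\psi$ be a potential. Two distinct points of $\partial\psi(x)\cap n\ball$ are also subgradients at $x$ of the finite convex function $z\mapsto\sup_{|y|\le n}\{\inpr{z,y}-\psi^*(y)\}$. Under \eqref{CC}, the set $\partial\psi(x)$ thus has at most one point for $\mu$-a.e.\ $x$. By Theorem~\ref{thm:common}, every element of $\Pcm(\mu,\nu)$ is concentrated on $\gph\partial\psi$. It therefore equals $(\id\times\nabla\psi)_\#\mu$ on $\{x\ne0\}$, and this determines it.
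\end{proof}

\section{Cyclically monotone transports between homogeneous measures}\label{sec:homog}

\subsection{Homogeneous measures}

Let $\bmu,\bnu\in\Mz(\Rd)$ be non-zero and homogeneous with indices $\alpha_1,\alpha_2>0$, that is, $\lambda\bmu(\lambda^{1/\alpha_1}\,\cdot\,)=\bmu$ and $\lambda\bnu(\lambda^{1/\alpha_2}\,\cdot\,)=\bnu$ for all $\lambda>0$. Both have infinite mass. Put
\[
p=1+\frac{\alpha_1}{\alpha_2},\qquad q=1+\frac{\alpha_2}{\alpha_1},\qquad \theta=\frac{\alpha_1}{p}=\frac{\alpha_2}{q},
\]
so that $1/p+1/q=1$. Define
\[
D_\lambda(x,y)=(\lambda^{1/\alpha_1}x,\lambda^{1/\alpha_2}y),\qquad S_\lambda\pi=\lambda\,\pi(D_\lambda\,\cdot\,).
\]
We call $\pi$ homogeneous if $S_\lambda\pi=\pi$ for all $\lambda>0$. Since $D_\lambda$ multiplies $\inpr{x,y}$ by $\lambda^{1/\theta}$, each $S_\lambda$ maps $\Pcm(\bmu,\bnu)$ onto itself.

The angular measure of $\bmu$ is $H_1(A)=\bmu(|x|>1,\,x/|x|\in A)$, and that of $\bnu$ is $H_2$. A finite measure $\tau$ on $\R^{2d}\setminus\{0\}$ has the homogeneous extension
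\[
\hat\tau=\int_0^\infty(D_\lambda)_\#\tau\;\lambda^{-2}\,\diff\lambda.
\]
If the first marginal of $\tau$ is $H_1$, then that of $\hat\tau$ is $\bmu$.

Let $C_1$ and $C_2$ be the closed convex hulls of the cones $\spt\bmu$ and $\spt\bnu$. Their polar cones are
\[
N_1=\{x:\inpr{x,y}\le0\text{ for all }y\in C_2\},\qquad N_2=\{y:\inpr{x,y}\le0\text{ for all }x\in C_1\}.
\]

\subsection{Structure and uniqueness}

\begin{theorem}[Structure]\label{thm:structure}
There is a closed convex set $K\ni0$ such that $\bpsi=k^p/p$ is a potential of $(\bmu,\bnu)$. Any such $K$ has the following properties.
\begin{enumerate}[(a)]
\item Every potential equals $\bpsi$ $\bmu$-a.e.\ and at every point of $\spt\bmu\cap\intr C_1$. Up to null sets of $\bmu$ and $\bnu$ respectively, $k$ and $k^\circ$ are finite, $\{k=0\}=N_1$ and $\{k^\circ=0\}=N_2$.

\item The measures
\[
\sigma_1=\bmu\bigl(k(x)>1,\,x/k(x)\in\cdot\,\bigr),\qquad\sigma_2=\bnu\bigl(k^\circ(y)>1,\,y/k^\circ(y)\in\cdot\,\bigr)
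\]
have the same finite mass $\kappa\ge0$. The set $\Sigma$ of their couplings concentrated on $F_K=\{(u,v)\in K\times K^\circ:\inpr{u,v}=1\}$ is not empty. The elements of $\Pcm(\bmu,\bnu)$ are exactly the measures
\begin{equation}\label{eq:decomp}
\int_0^\infty(D_\lambda)_\#\sigma^\lambda\;\lambda^{-2}\,\diff\lambda+\pi^0,
\end{equation}
where $(\sigma^\lambda)_{\lambda>0}$ is a measurable family in $\Sigma$ and $\pi^0\in\varPi_0(\bmu|_{N_1},\bnu|_{N_2})$ is concentrated on $\{\inpr{x,y}=0\}$.

\item With $L$ ranging over the closed convex sets containing $0$,
\begin{equation}\label{eq:kappa}
\kappa=\min_L\Bigl\{\frac1p\,\bmu(\Rd\setminus L)+\frac1q\,\bnu(\Rd\setminus L^\circ)\Bigr\}.
\end{equation}
A set $L$ with gauge $l$ is a minimizer if and only if $l=k$ $\bmu$-a.e.\ and $l^\circ=k^\circ$ $\bnu$-a.e.
\end{enumerate}
\end{theorem}

By (a), $\kappa>0$ if and only if $\inpr{x,y}>0$ for some $x\in\spt\bmu$ and $y\in\spt\bnu$.

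\begin{theorem}[Exact conditions for uniqueness]\label{thm:criteria}\leavevmode
\begin{enumerate}[(a)]
\item The set $\Pcm(\bmu,\bnu)$ is a singleton if and only if both of the following hold:
\begin{itemize}
\item[\rm(U1)] $\Sigma$ is a singleton;
\item[\rm(U2)] no non-zero measure on $\{(u,v)\in(N_1\cap\sph)\times(N_2\cap\sph):\inpr{u,v}=0\}$ has marginals bounded by $H_1$ and $H_2$.
\end{itemize}

\item If $\bmu$ satisfies \eqref{CC}, the only element of $\Pcm(\bmu,\bnu)$ is
\begin{equation}\label{eq:map}
\bpi=(\id\times\nabla\bpsi)_\#\bmu+\delta_0\otimes\bnu|_{N_2}.
\end{equation}
If $\bmu$ violates \eqref{CC}, then for every $\alpha_2>0$ there is a $\bnu$ of index $\alpha_2$ such that no element of $\Pcm(\bmu,\bnu)$ is induced by a map.

\item Let $d=2$ and fix $\bmu$ and $\alpha_2$. Then $\Pcm(\bmu,\bnu)$ is a singleton for every $\bnu$ of index $\alpha_2$ if and only if
\begin{equation}\label{eq:plane}
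\text{for some }e\in\sph,\text{ every atom }u\text{ of }H_1\text{ satisfies }u\in\intr C_1\text{ and }\inpr{u,e}\ge0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=1$, every homogeneous measure satisfies \eqref{CC}. For $d=2$, Lemma~\ref{lem:cone} shows that $\bmu$ satisfies \eqref{CC} if and only if $H_1$ has no atoms. This allows $H_1$ to live on a set of Hausdorff dimension zero, so \eqref{CC} is strictly weaker than the condition in \cite{dVS,RSSV}.
\end{remark}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\Gamma$ be the closure of the union of the supports of all elements of $\Pcm(\bmu,\bnu)$. It contains the origin and is invariant under every $D_\lambda$. Its projections have full measure for $\bmu$ and $\bnu$ and are dense subsets of their supports. By Theorem~\ref{thm:common}, $\Gamma\subset\gph\partial\phi$ for every potential $\phi$.

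\step{1} Let $\phi$ be a potential and $(x,y)\in\Gamma$. Then $(ax,a^{p-1}y)\in\Gamma$ for all $a\ge0$. So the closed convex function $a\mapsto\phi(ax)$ is finite on $[0,\infty)$ and has the subgradient $a^{p-1}\inpr{x,y}$ at $a$. Integrating along the ray, as in \cite{dVS}, gives
\begin{equation}\label{eq:euler}
\phi(x)=\inpr{x,y}/p,\qquad\phi^*(y)=\inpr{x,y}/q,\qquad(x,y)\in\Gamma.
\end{equation}
Define
\[
\bpsi(z)=\sup_{(x,y)\in\Gamma}\{\inpr{z,y}-\inpr{x,y}/q\}.
\]
By \eqref{eq:euler}, we have $0\le\bpsi\le\phi$, and the affine function indexed by $(x,y)$ equals $\phi$ at $x$. Hence $\Gamma\subset\gph\partial\bpsi$, and $\bpsi$ is a potential. By the invariance of $\Gamma$, it is homogeneous of degree $p$, so it is of the form $k^p/p$. From now on, $K$ is any set for which $\bpsi=k^p/p$ is a potential.

\step{2} We prove (a). By \eqref{eq:euler}, all potentials are finite and equal on $\proj_1\Gamma$. They are finite on its convex hull, which contains $\intr C_1$. So they are continuous on $\intr C_1$, and they agree on $\spt\bmu\cap\intr C_1$.

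Let $(x,y)\in\Gamma$. If $x\in N_1$, then $k(x)^p=\inpr{x,y}\le0$. Conversely, if $k(x)=0$, then for all $(x',y')\in\Gamma$ and $a>0$,
\[
0=\bpsi(x)\ge a^{p-1}\inpr{x,y'}-a^p\inpr{x',y'}/q.
\]
Dividing by $a^{p-1}$ and letting $a\downarrow0$ gives $\inpr{x,y'}\le0$. Hence $x\in N_1$. The argument for $k^\circ$ is symmetric.

\step{3} We prove (b). By Theorem~\ref{thm:common}, $\Pcm(\bmu,\bnu)$ is the set of zero-couplings concentrated on $G_K$. Let $\pi$ be one. By \eqref{eq:GK}, both $\bmu(k>1)$ and $\bnu(k^\circ>1)$ equal $\kappa=\pi(\inpr{x,y}>1)<\infty$. By homogeneity,
\begin{equation}\label{eq:polar}
\bmu|_{\{k>0\}}\text{ is the image of }\lambda^{-2}\,\diff\lambda\otimes\sigma_1\text{ under }(\lambda,u)\mapsto\lambda^{1/\alpha_1}u,
\end{equation}
and likewise for $\bnu$.

By (a) and \eqref{eq:GK}, the restriction $\pi^0$ of $\pi$ to $\{\inpr{x,y}=0\}$ is a zero-coupling of $\bmu|_{N_1}$ and $\bnu|_{N_2}$. The remaining part of $\pi$ has marginals $\bmu|_{\{k>0\}}$ and $\bnu|_{\{k^\circ>0\}}$. Every point of $G_K$ with $\inpr{x,y}>0$ is uniquely of the form $D_\lambda(u,v)$ with $(u,v)\in F_K$, and then $\lambda=k(x)^{\alpha_1}=k^\circ(y)^{\alpha_2}$. Disintegrate this part of $\pi$ with respect to $\lambda$. By \eqref{eq:polar} and the uniqueness of disintegrations, almost all the resulting measures $\sigma^\lambda$ have marginals $\sigma_1$ and $\sigma_2$. This gives \eqref{eq:decomp} and $\Sigma\ne\varnothing$.

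Conversely, by (a) and \eqref{eq:polar}, every measure \eqref{eq:decomp} is a zero-coupling concentrated on $G_K$.

\step{4} We prove (c). Take $\sigma\in\Sigma$. By \eqref{eq:polar}, the expression minimized in \eqref{eq:kappa} equals
\[
\int\Bigl(\frac{l(u)^{\alpha_1}}p+\frac{l^\circ(v)^{\alpha_2}}q\Bigr)\diff\sigma(u,v)+\frac1p\,\bmu(l>1,\,k=0)+\frac1q\,\bnu(l^\circ>1,\,k^\circ=0).
\]
Where the integrand is finite, Young's inequality bounds it below by $(l(u)l^\circ(v))^\theta\ge\inpr{u,v}^\theta=1$. It equals $1$ exactly when $l(u)=l^\circ(v)=1$. By homogeneity, the last two terms vanish exactly when $l=0$ $\bmu$-a.e.\ on $\{k=0\}$ and $l^\circ=0$ $\bnu$-a.e.\ on $\{k^\circ=0\}$. Since $\sigma$ has mass $\kappa$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
(a) The two terms in \eqref{eq:decomp} can be chosen independently, and the first is unique exactly under (U1). For the second, $\bmu|_{N_1}\otimes\delta_0+\delta_0\otimes\bnu|_{N_2}$ is admissible. It is the only choice with no mass on $\{x\ne0,\,y\ne0\}$.

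Any other choice charges some set $\{|x|>\eps,\,|y|>\eps\}$. Restrict it to that set and take the image under $(x,y)\mapsto(x/|x|,y/|y|)$. A small multiple of the result violates (U2). Conversely, if $\tau$ violates (U2), the marginals of $\hat\tau$ are bounded by $\bmu|_{N_1}$ and $\bnu|_{N_2}$. Pairing all remaining mass with the origin gives a second choice of $\pi^0$.

\medskip
(b) Assume \eqref{CC}. By Corollary~\ref{cor:unique}, only the part of $\bpi$ on $\{x=0\}$ remains to be identified. Let $(x,y)\in G_K$ with $y\ne0$. If $x=0$, then $k^\circ(y)=0$. If $k^\circ(y)=0$, then $k(x)=0$, so $\partial\bpsi(x)$ contains both $0$ and $y$; this leaves only $x=0$ and a $\bmu$-null set of other points. Thus $\{x=0\}$ and $\{y\in N_2\setminus\{0\}\}$ agree up to a $\bpi$-null set, and \eqref{eq:map} follows.

Now let \eqref{CC} fail. Lemma~\ref{lem:cone} provides a finite sublinear $g$ with $H_1(\Sing g)>0$. Choose $c>0$ so large that $l=g+c|\cdot|\ge|\cdot|$, and put $\phi=l^p/p$. This function is strictly convex. Indeed, if $\phi$ is affine on a segment, then $l$ is constant on it and $|\cdot|$ is affine on it. The segment then lies in a ray, on which $l$ is injective.

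For $u\in\sph$, let $T^+(u)$ and $T^-(u)$ be the lexicographic maximum and minimum of $\partial\phi(u)$. These Borel maps are bounded, never vanish, and differ on $\sph\cap\Sing g$. Put
\[
\tau=\tfrac12(\id\times T^+)_\#H_1+\tfrac12(\id\times T^-)_\#H_1,
\]
and let $\bnu$ be the second marginal of $\hat\tau$. It is a non-zero element of $\Mz(\Rd)$, homogeneous with index $\alpha_2$. The measure $\hat\tau$ belongs to $\Pcm(\bmu,\bnu)$, has potential $\phi$, and is not induced by a map. By strict convexity, each $y$ is paired with at most one $x$ in $\gph\partial\phi$, and $y=0$ is paired with $x=0$. By Theorem~\ref{thm:common}, $\hat\tau$ is therefore the only element of $\Pcm(\bmu,\bnu)$.

\medskip
(c) \emph{Sufficiency.} Assume \eqref{eq:plane}. A point $u\in C_1$ orthogonal to some $v\in N_2\cap\sph$ lies in $\bnd C_1$. This boundary contains at most two unit vectors, and neither is an atom of $H_1$. So (U2) holds.

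For (U1), consider the fibres $F_u=\{v:(u,v)\in F_K\}$ and $F^v=\{u:(u,v)\in F_K\}$. Each non-empty fibre is a closed interval of a line that misses the origin. Let $U$ and $V$ be the sets of those $u$ and $v$ whose fibre has more than one point.

If $v$ is in the relative interior of $F_u$ with $u\in U$, then $k^\circ=\inpr{u,\cdot}$ near $v$. Every $u'\in F^v$ satisfies $\inpr{u',\cdot}\le k^\circ$ with equality at $v$, so $F^v=\{u\}$. This has two consequences. The open sectors spanned by the $F_u$, $u\in U$, are disjoint, so that $U$ is countable. Also, each $v\in V\cap F_u$ is an endpoint of $F_u$. The same holds with $u$ and $v$ exchanged.

Suppose that $\sigma\ne\sigma'$ belong to $\Sigma$. On $\{u\notin U\}$ both are determined by $\sigma_1$, and on $\{v\notin V\}$ by $\sigma_2$. So $\omega=\sigma-\sigma'$ lives on the countable set $F_K\cap(U\times V)$. View the atoms of $\omega$ as the edges of a bipartite graph. Each vertex has at most two edges. The marginals of $\omega$ vanish, so each vertex that has an edge has exactly two, of opposite mass. Thus $|\omega|$ is constant along each component.

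Since $\omega$ has finite variation, there is a finite cycle $u_1,v_1,\dots,u_n,v_n$, with $F^{v_i}=[u_i,u_{i+1}]$ and $u_{n+1}=u_1$. The sectors spanned by these segments have disjoint interiors, so consecutive sectors lie on opposite sides of their common ray. Hence the $u_i$ wind around the origin, and the sectors cover the plane. But each $u_i/|u_i|$ is an atom of $H_1$, so by \eqref{eq:plane} all the sectors lie in one half-plane. This contradiction proves (U1).

\emph{Necessity.} Suppose an atom $u$ lies in $\bnd C_1$. Take a unit outer normal $v$ of $C_1$ at $u$, and let $H_2=\delta_v$. Then a small multiple of $\delta_{(u,v)}$ violates (U2).

Suppose instead that the atoms lie in no half-plane $\{\inpr{\cdot,e}\ge0\}$. By compactness, the same is true of finitely many of them, say $u_1,\dots,u_n$ in cyclic order. Their convex hull $L$ has $0$ in its interior. Let $v_i\in L^\circ$ satisfy $\inpr{u_i,v_i}=\inpr{u_{i+1},v_i}=1$. Let $T$ be a Borel selection of $\partial(l^p/p)$ on $\sph$, with $l$ the gauge of $L$, and let $\eps=\min_iH_1(\{u_i\})$. For $j=0,1$, put
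\[
\tau_j=(\id\times T)_\#\Bigl(H_1-\eps\sum_i\delta_{u_i}\Bigr)+\eps\sum_i\delta_{(u_{i+j},v_i)}.
\]
The measures $\hat\tau_0$ and $\hat\tau_1$ are distinct and concentrated on $G_L$. Both have first marginal $\bmu$, and they have the same second marginal, which is homogeneous with index $\alpha_2$.
\end{proof}

\section{Tails of transport plans between arbitrary regularly varying distributions}\label{sec:RV}

\subsection{Setting}

Let $\mu$ and $\nu$ be regularly varying probability measures on $\Rd$:
\[
t\,\mu(b_1(t)\,\cdot\,)\to\bmu,\qquad t\,\nu(b_2(t)\,\cdot\,)\to\bnu,\qquad t\to\infty,
\]
in $\Mz(\Rd)$, with non-zero limits. The function $b_i$ is regularly varying with index $1/\alpha_i>0$, and the limits are homogeneous with indices $\alpha_1$ and $\alpha_2$ \cite{HL}.

Let $(X,Y)\sim\pi$ be a coupling of $\mu$ and $\nu$ with $\spt\pi\subset\gph\partial\psi$ for a closed convex $\psi$. Put $b=b_1b_2$ and $B(t)(x,y)=(b_1(t)x,b_2(t)y)$, and define
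\[
\pi_t=t\,\pi(B(t)\,\cdot\,),\qquad\psi_t=\psi(b_1(t)\,\cdot\,)/b(t).
\]
Then $\spt\pi_t\subset\gph\partial\psi_t=B(t)^{-1}\gph\partial\psi$. Let $\bpsi=k^p/p$ and $\kappa$ be as in Theorem~\ref{thm:structure}.

\subsection{Tail limits of the potential and of the coupling}

\begin{theorem}[Tail limits under no further condition]\label{thm:RV}
As $t\to\infty$, the following hold.
\begin{enumerate}[(a)]
\item Every sequence $t_n\to\infty$ has a subsequence along which $\pi_{t_n}$ converges to a measure of the form \eqref{eq:decomp}.

\item For all $a,\eps>0$,
\begin{align}
t\,\prob\bigl[\inpr{X,Y}>a\,b(t)\bigr]&\to\kappa\,a^{-\theta},\label{eq:tail}\\
t\,\prob\bigl[\,|p\,\psi(X)-\inpr{X,Y}|>\eps\,b(t)\bigr]&\to0.\label{eq:asymeuler}
\end{align}
Moreover, in $\Mz(\R^{d+1})$,
\begin{equation}\label{eq:joint}
t\,\prob\Bigl[\Bigl(\frac X{b_1(t)},\frac{\psi(X)}{b(t)}\Bigr)\in\cdot\,\Bigr]\to(\id\times\bpsi)_\#\bmu.
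\end{equation}

\item We have $\psi_t\to\bpsi$ uniformly on compact subsets of $\spt\bmu\cap\intr C_1$. For every compact $A\subset\intr\spt\bmu$ and every $\eps>0$, for all large $t$ and all $x\in A$,
\[
\partial\psi_t(x)\subset\partial\bpsi(x+\eps\ball)+\eps\ball,\qquad\partial\bpsi(x)\subset\partial\psi_t(x+\eps\ball)+\eps\ball.
\]
\end{enumerate}
The corresponding statements hold for $Y$, $\psi^*$ and $(k^\circ)^q/q$.
\end{theorem}

Subsequential convergence as in (a) is known from \cite{dVS,RSSV}; what is new there is the form of the limits. Part~(c) extends \cite[Theorem~5.1(c)]{dVS}. Unlike the stability theorem in \cite{Segers}, it does not assume that the limiting coupling is unique. The next result shows that (a) cannot be improved, even for Brenier--McCann maps.

\begin{theorem}[Every limit point occurs]\label{thm:all}
Let $\bmu$ and $\bnu$ be any non-zero homogeneous measures. There are absolutely continuous probability measures $\mu$ and $\nu$, regularly varying with limits $\bmu$ and $\bnu$ and with $b_i(t)=t^{1/\alpha_i}$, with the following property. For their unique cyclically monotone coupling $\pi$, the set of limit points of $\pi_t$ as $t\to\infty$ is all of $\Pcm(\bmu,\bnu)$.
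\end{theorem}

\begin{corollary}[Exact conditions for convergence]\label{cor:exact}\leavevmode
\begin{enumerate}[(a)]
\item Fix $\bmu$ and $\bnu$. Then $\pi_t$ converges for all $\mu$, $\nu$ and $\pi$ as above if and only if {\rm(U1)} and {\rm(U2)} hold. In that case the limit is homogeneous.
\item Fix $\bmu$ and $\alpha_2$. Then $\pi_t$ converges to a limit induced by a map, for all $\bnu$, $\mu$, $\nu$ and $\pi$, if and only if $\bmu$ satisfies \eqref{CC}. The limit is then \eqref{eq:map}, and $(\nabla\bpsi)_\#\bmu=\bnu$ on $\Rd\setminus\{0\}$ if and only if $\bnu(N_2)=0$.
\item Fix $\bmu$ and $\alpha_2$, and let $d=2$. Then $\pi_t$ converges for all $\bnu$, $\mu$, $\nu$ and $\pi$ if and only if \eqref{eq:plane} holds.
\end{enumerate}
\end{corollary}

\begin{example}
Let $d\ge2$ and let $H_1$ put unit masses at $\pm e_1$ and $\pm e_2$. For $d=2$, this is the limit for independent, identically distributed Student margins, suitably scaled. Let $H_2$ be the rotation of $H_1$ by $45^\circ$ in the $(e_1,e_2)$-plane. Pairing each atom with its rotation by $+45^\circ$, or each with its rotation by $-45^\circ$, gives two measures $\tau_\pm$.

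Both $\hat\tau_+$ and $\hat\tau_-$ have the potential $(|x_1|+|x_2|)^p/(p\sqrt2)$. By Theorem~\ref{thm:all}, some Brenier--McCann map with these limit measures oscillates indefinitely between the two rotations. Nevertheless, \eqref{eq:tail} always holds, with $\kappa=4\cdot2^{-\theta/2}$.
\end{example}

\begin{remark}
The limit of $\psi_t$ is not determined outside $\spt\bmu$. If $\mu=\nu$ lives on the coordinate axes, then $\|x\|_1^2/2$, $|x|^2/2$ and $\|x\|_\infty^2/2$ are all admissible choices of $\psi$.
\end{remark}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:RV}]
Let $t_n\to\infty$. By Lemma~\ref{lem:compact}, along a subsequence, $\pi_{t_n}\to\bpi\in\varPi_0(\bmu,\bnu)$. Fix $(x_0,y_0)\in\gph\partial\psi$. The points $B(t)^{-1}(x_0,y_0)\in\gph\partial\psi_t$ tend to $0$, and so does $\psi_t(x_0/b_1(t))=\psi(x_0)/b(t)$. Along a further subsequence, Proposition~\ref{prop:attouch} therefore applies to $\psi_{t_n}$, with some limit $\phi$.

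By Lemma~\ref{lem:compact}, $\spt\bpi\subset\gph\partial\phi$. So $\bpi\in\Pcm(\bmu,\bnu)$ and $\phi$ is a potential, which proves (a). The limits claimed in (b) and (c) do not depend on the subsequence, so it suffices to prove them along this one.

\medskip
(b) The map $(x,y)\mapsto(x,\inpr{x,y})$ is continuous and sends $0$ to $0$. Also, $\inpr{x,y}=k(x)^p$ $\bpi$-a.e. Hence
\begin{equation}\label{eq:joint2}
t_n\,\prob\bigl[(X/b_1(t_n),\inpr{X,Y}/b(t_n))\in\cdot\,\bigr]\to(\id\times k^p)_\#\bmu.
\end{equation}
Since $\bmu(k^p>a)=\kappa a^{-\theta}$ is continuous in $a$, we obtain \eqref{eq:tail}.

Let $E_n=\{(x,y)\in\gph\partial\psi_{t_n}:|p\,\psi_{t_n}(x)-\inpr{x,y}|>\eps\}$, and let $E$ be the outer limit of these sets. By Proposition~\ref{prop:attouch}(ii), $|p\,\phi(x)-\inpr{x,y}|\ge\eps$ on $E$. By \eqref{eq:euler}, the closed set $E$ is thus disjoint from $\spt\bpi$, which contains the origin.

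For $R>0$, the compact set $E\cap R\ball$ has a compact neighbourhood $W$ disjoint from $\spt\bpi$. We have $E_n\cap R\ball\subset W$ for large $n$. By the Portmanteau theorem, the upper limit of the left-hand side of \eqref{eq:asymeuler} is at most
\[
\bpi(W)+\bpi(|(x,y)|\ge R)=\bpi(|(x,y)|\ge R).
\]
Letting $R\to\infty$ proves \eqref{eq:asymeuler}. Combining it with \eqref{eq:joint2}, for uniformly continuous test functions, gives \eqref{eq:joint}.

\medskip
(c) By Step~2 in the proof of Theorem~\ref{thm:structure}, $\intr C_1\subset\intr\dom\phi$, and $\phi=\bpsi$ on $\spt\bmu\cap\intr C_1$. The first claim follows from Proposition~\ref{prop:attouch}(iii).

For the second, note that $\partial\phi=\partial\bpsi$ on the open set $\intr\spt\bmu$. We may assume that this set contains $A+\eps\ball$. Uniform convergence near $A$ bounds the sets $\partial\psi_{t_n}(A)$ uniformly for large $n$, and $\partial\phi(A)$ is bounded too. By Proposition~\ref{prop:attouch}(i) and \cite[Theorem~4.10]{RW}, within any fixed bounded set, each of $\gph\partial\psi_{t_n}$ and $\gph\partial\phi$ eventually lies within distance $\eps$ of the other. This gives the two inclusions.

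\medskip
The last assertion follows by exchanging $X$ and $Y$, since $(k^\circ)^q/q$ is a potential of $(\bnu,\bmu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The set $\Pcm(\bmu,\bnu)$ is compact and metrizable. So it contains a sequence $(\gamma_n)$ of which each of its elements is a limit point. We place a copy of $\gamma_n$ at a scale $t_n$, interpolate slowly between these scales, and then smooth the result.

\step{1} Put $\rho(x,y)=\max(|x|^{\alpha_1},|y|^{\alpha_2})$ and $m=H_1(\sph)+H_2(\sph)$. Then $\rho\circ D_\lambda=\lambda\rho$, and $\gamma(\rho>r)\le m/r$ for every $\gamma\in\varPi_0(\bmu,\bnu)$.

Let $t_n=\exp(e^n)$. Let $w_n(r)=(1-|\log\log r-n|)_+$ for $r>1$, and $w_n(r)=0$ otherwise. Then $w_n$ vanishes outside $(t_{n-1},t_{n+1})$, and $\sum_{n\ge n_0}w_n(r)=1$ for $r\ge t_{n_0}$. Define
\[
\tilde\pi=\sum_{n\ge n_0}w_n(\rho)\,S_{1/t_n}\gamma_n.
\]
Since $t_{n+1}\ge2t_n$, we have for $r>0$,
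\begin{equation}\label{eq:bound}
\tilde\pi(\rho>r)\le\sum_{n\ge n_0:\ t_{n+1}>r}\frac m{\max(r,t_{n-1})}\le\frac{4m}r.
\end{equation}
The total mass of $\tilde\pi$ is at most $2m/t_{n_0-1}$. Choose $n_0$ so that this is at most $1$, and put the missing mass at the origin. By Theorem~\ref{thm:common}, the resulting probability measure $\tilde\pi$ is concentrated on $\gph\partial\bpsi$.

\step{2} For $t\ge t_{n_0}$, compare
\[
S_t\tilde\pi=\sum_{n\ge n_0}w_n(t\rho)\,S_{t/t_n}\gamma_n\qquad\text{with}\qquad\eta_t=\sum_{n\ge n_0}w_n(t)\,S_{t/t_n}\gamma_n.
\]
By convexity, $\eta_t\in\Pcm(\bmu,\bnu)$, and $\eta_{t_n}=\gamma_n$.

Fix $R>1$ and let $\delta_t=\sup_{1/R\le r\le R}|\log\log(tr)-\log\log t|$, which tends to $0$. On $\{1/R<\rho\le R\}$, once $\delta_t<1$, at most four indices $n$ contribute. So the total variation of $S_t\tilde\pi-\eta_t$ on that set is at most $4mR\delta_t$. On $\{\rho>R\}$ it is at most $5m/R$, by \eqref{eq:bound}. Letting $t\to\infty$ and then $R\to\infty$, we get, for every test function $f$,
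\begin{equation}\label{eq:close}
\int f\,\diff(S_t\tilde\pi)-\int f\,\diff\eta_t\to0.
\end{equation}

\step{3} By Minty's parametrization \cite[Theorem~12.15]{RW}, each $z\in\Rd$ is uniquely of the form $z=x'+y'$ with $(x',y')\in\gph\partial\bpsi$, and $x'$ and $y'$ are $1$-Lipschitz functions of $z$. Let $h=\sqrt{1+|\cdot|^2}$ and put
\[
x(z)=x'+\nabla h(y'),\qquad y(z)=y'+\nabla h(x(z)).
\]
Adding to one coordinate the gradient of a convex function of the other preserves cyclical monotonicity. So the set of all points $(x(z),y(z))$ is cyclically monotone.

The map $\nabla h$ is $1$-Lipschitz, bounded by $1$, and strongly monotone on bounded sets. Write $\Delta$ for increments between two points $z$ in a given ball. There is then a $c>0$ such that
\[
\inpr{\Delta x,\Delta y'}\ge c|\Delta y'|^2,\qquad\inpr{\Delta x,\Delta y}\ge c|\Delta x|^2,\qquad|\Delta z|\le|\Delta x|+2|\Delta y'|.
\]
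On that ball, $z$ is therefore a Lipschitz function of $x(z)$, and also of $y(z)$. It follows that preimages of Lebesgue null sets under $x(\cdot)$ and $y(\cdot)$ are null.

\step{4} Let $(X_0,Y_0)\sim\tilde\pi$, and let $\xi$ be independent of it and uniform on $\ball$. Put $Z=X_0+Y_0+\xi$ and $(X,Y)=(x(Z),y(Z))$. The law $\pi$ of $(X,Y)$ has cyclically monotone support. By Step~3, its marginals $\mu$ and $\nu$ are absolutely continuous. So $\pi$ is their only cyclically monotone coupling \cite[Corollary~14]{McCann}.

We have $|X-X_0|\le2$ and $|Y-Y_0|\le2$. In view of \eqref{eq:bound}, relation \eqref{eq:close} thus also holds with $\pi_t=S_t\pi$ in place of $S_t\tilde\pi$, for uniformly continuous test functions. Functions of $x$ alone or $y$ alone show that $\mu$ and $\nu$ are regularly varying with limits $\bmu$ and $\bnu$. Finally, $\pi_t$ has the same limit points as $\eta_t$, and these fill $\Pcm(\bmu,\bnu)$.
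\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
By Theorems~\ref{thm:RV}(a) and~\ref{thm:all}, convergence holds for all $\mu$, $\nu$ and $\pi$ if and only if $\Pcm(\bmu,\bnu)$ is a singleton. Its element is then fixed by every $S_\lambda$. Now apply Theorem~\ref{thm:criteria}.
\end{proof}

\section{Other cost functions}\label{sec:cost}

Theorem~\ref{thm:common} does not depend on the form of the cost, and this gives tail limits beyond the quadratic case. Call a surplus $s$ \emph{twisted} if $\nabla_xs$ exists and is continuous on $\{x\ne0\}$, and $y\mapsto\nabla_xs(x,y)$ is injective for each $x\ne0$. A Lipschitz hypersurface is the graph of a Lipschitz function over a hyperplane.

\begin{theorem}[General costs]\label{thm:cost}
Let $\mu$ and $\nu$ be as in Section~\ref{sec:RV}. Let $c$ be a continuous cost and let $\pi$ be a coupling of $\mu$ and $\nu$ with $c$-cyclically monotone support. Suppose that, for some positive function $a$, we have $s_c\circ B(t)/a(t)\to s$ locally uniformly, with $s$ twisted. If $\bmu$ vanishes on Lipschitz hypersurfaces, then $\varPi_s(\bmu,\bnu)$ has a single element $\bpi$, and $\pi_t\to\bpi$. This limit is homogeneous and induced by a map.

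The assumption on the cost holds for $c(x,y)=|x-y|^r$, $r>1$, whenever $b_1/b_2$ has a limit $\beta\in[0,\infty]$, in particular whenever $\alpha_1\ne\alpha_2$. In that case
\[
s(x,y)=\begin{cases}
\inpr{x,|y|^{r-2}y},&\beta=0,\\
|\beta x|^r+|y|^r-|\beta x-y|^r,&0<\beta<\infty,\\
\inpr{|x|^{r-2}x,y},&\beta=\infty.
\end{cases}
\]
\end{theorem}

For unequal tail indices, the limit problem for a power cost is thus the quadratic one, after a radial power transformation of the heavier-tailed variable.

\begin{proof}
By Lemma~\ref{lem:compact}, every sequence $\pi_{t_n}$ with $t_n\to\infty$ has a limit point, and all limit points lie in $\varPi_s(\bmu,\bnu)$. By Theorem~\ref{thm:common}, all elements of that set are concentrated on one closed $s$-cyclically monotone set. By Lemma~\ref{lem:twist}, the fibre of that set over $\bmu$-a.e.\ $x$ is a single point. Hence there is only one element, it is induced by a map, and $\pi_t$ converges to it. Homogeneity follows from $\pi_{\lambda t}=\lambda\,\pi_t(B(t)^{-1}B(\lambda t)\,\cdot\,)$ and $B(t)^{-1}B(\lambda t)\to D_\lambda$.

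For the power cost, put $\eps=b_1/b_2$ and $J(y)=|y|^{r-2}y$, a continuous injection. We have
\[
s_c\circ B(t)(x,y)=b_2^r\,\bigl(|\eps x|^r+|y|^r-|\eps x-y|^r\bigr).
\]
If $0<\beta<\infty$, take $a=b_2^r$. If $\beta=0$, take $a=rb_1b_2^{r-1}$. The quotient is then
\[
\frac{\eps^{r-1}|x|^r}r+\int_0^1\inpr{x,J(y-\zeta\eps x)}\,\diff\zeta,
\]
which tends to $\inpr{x,J(y)}$ locally uniformly. The case $\beta=\infty$ is symmetric.

In the three cases as listed in the theorem, $\nabla_xs$ equals $J(y)$, $r\beta\{J(\beta x)-J(\beta x-y)\}$ and $|x|^{r-2}(I+(r-2)xx^\top/|x|^2)\,y$. Each is injective in $y$ for $x\ne0$.
\end{proof}

\appendix

\section{Compactness and exceptional sets}

For the quadratic cost, the first lemma is essentially the stability theorem in \cite{RSSV}.

\begin{lemma}[Limits of zero-couplings]\label{lem:compact}
Let $\mu_n\to\mu$ and $\nu_n\to\nu$ in $\Mz(\Rd)$, and let $\pi_n\in\varPi_0(\mu_n,\nu_n)$. Along a subsequence, $\pi_n\to\pi\in\varPi_0(\mu,\nu)$, and each point of $\spt\pi$ is a limit of points of $\spt\pi_n$.

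If $\spt\pi_n$ is $s_n$-cyclically monotone and $s_n\to s$ locally uniformly, then $\spt\pi$ is $s$-cyclically monotone. The same holds with the origin added to all supports.
\end{lemma}

\begin{proof}
We have $\pi_n(|(x,y)|>2r)\le\mu_n(|x|>r)+\nu_n(|y|>r)$. The supremum over $n$ of the right-hand side is finite for each $r>0$ and tends to $0$ as $r\to\infty$. This gives relative compactness \cite[Theorem~2.7]{HL}. Test functions of $x$ alone or $y$ alone identify the marginals of the limit away from $0$.

By the Portmanteau theorem, every non-zero point of $\spt\pi$ is in the inner limit of the sets $\spt\pi_n$. Such points are dense in $\spt\pi$, and the inner limit is closed. The cyclic inequalities then pass to the limit.
\end{proof}

\begin{lemma}[Conical singular sets]\label{lem:cone}
If a homogeneous $\bmu$ violates \eqref{CC}, there is a sublinear $g:\Rd\to\R$ with $\bmu(\Sing g)>0$.
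\end{lemma}

\begin{proof}
Let $f$ be finite and convex with $\bmu(\Sing f)>0$. As $\bmu$ has no atoms, $d\ge2$. After an orthogonal change of coordinates, $\bmu$ charges $\Sing f\cap\{x_1>0\}$. In the coordinates $x=a(1,w)$, with $a>0$ and $w\in\R^{d-1}$, homogeneity makes $\bmu$ a product $a^{-\alpha_1-1}\,\diff a\otimes\eta(\diff w)$ on that half-space.

For each $w$, the convex function $a\mapsto f(a,aw)$ is differentiable outside a countable set. Suppose it is differentiable at $a$ and that $f_a=f(a,a\,\cdot\,)$ is differentiable at $w$. Then all subgradients of $f$ at $a(1,w)$ agree on a basis, so $f$ is differentiable there. By Fubini's theorem, there are therefore $a,R>0$ with $\eta(\Sing f_a\cap\{|w|<R\})>0$. Put
\[
g(x_1,x')=\sup\bigl\{x_1(f_a(w)-\inpr{z,w})+\inpr{z,x'}:|w|\le R,\ z\in\partial f_a(w)\bigr\}.
\]
This function is finite and sublinear, and $g(1,w)=f_a(w)$ for $|w|\le R$. So $\Sing g$ contains the ray through $(1,w)$ for each $w\in\Sing f_a$ with $|w|<R$.
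\end{proof}

The last lemma adapts a classical argument for monotone maps; compare \cite{CDP}.

\begin{lemma}[Single-valuedness]\label{lem:twist}
Let $s$ be twisted and let $\Gamma$ be $s$-cyclically monotone. The set of $x\ne0$ for which $\Gamma(x)=\{y:(x,y)\in\Gamma\}$ has more than one point is covered by countably many Lipschitz hypersurfaces.
\end{lemma}

\begin{proof}
Consider rational vectors $e\ne0$ and rational open balls $U\not\ni0$, $V_1$ and $V_2$ such that
\[
|\nabla_xs(x,y_1)-\nabla_xs(x,y_2)-e|\le|e|/2\qquad\text{on }U\times V_1\times V_2.
\]
Since $s$ is twisted, the set in question is covered by the countably many sets
\[
E=\{x\in U:\Gamma(x)\text{ meets both }V_1\text{ and }V_2\}.
\]
Let $x,x'\in E$, with $y_1\in\Gamma(x)\cap V_1$ and $y_2\in\Gamma(x')\cap V_2$. By monotonicity, the function $s(\cdot,y_1)-s(\cdot,y_2)$ is at least as large at $x$ as at $x'$. Hence $\inpr{e,x'-x}\le|e|\,|x'-x|/2$. Exchanging $x$ and $x'$ gives $|\inpr{e,x'-x}|\le|e|\,|x'-x|/2$. So $E$ lies in a Lipschitz graph over $e^\perp$.
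\end{proof}

\end{document}
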